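\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[Index and rank in the generalized Hall theorem]
{Index and rank in the generalized theorem of P. Hall on
finite-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Alcober and Morigi showed that $Z_{2i}(G)$ has finite index in
$G$ whenever $\gamma_{i+1}(G)/(\gamma_{i+1}(G)\cap Z_i(G))$ is finite. We
prove that if this section has order $n$ and rank $r$, then the index is at
most $n^{8^{i+5}r^2}$. For $i\ge3$ the factor $r^2$ is best possible.
Exponential growth of the exponent with $i$, which does not occur in Hall's
original theorem, is unavoidable even for $n=2$. For finite nilpotent groups
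we also bound the rank of $G/Z_{2i}(G)$ by $2^{O(i)}r^3$, and this is best
possible in the same sense.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of P. Hall \cite{H}, a group $G$ in which $\gamma_{i+1}(G)$ is
finite is a finite extension of $Z_{2i}(G)$. Fern\'andez-Alcober and Morigi
\cite{FM} reached the same conclusion assuming only that the section
$$V_i(G)=\gamma_{i+1}(G)/(\gamma_{i+1}(G)\cap Z_i(G))$$
is finite. They remarked that their argument bounds $|G:Z_{2i}(G)|$, but did
not work out a bound. Let $n$ and $r$ be the order and the rank of $V_i(G)$;
the rank of a finite group is the least $r$ such that all its subgroups can be
generated by $r$ elements. For $i=1$, Podoski and Szegedy obtained the bound
$n^{2\log_2n}$ in \cite{PS1} and, for finite $G$, the bound $n^{4r}$ in
\cite{PS2}. Our purpose is to find how the index grows when $i$ is allowed to
vary together with $n$ and $r$. Put
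$$f(i,r)=86\,r\quad(i=1,2),\qquad\qquad f(i,r)=8^{i+5}r^2\quad(i\ge3).$$

\begin{thmA}
If $G$ is any group for which $V_i(G)$ has finite order $n$ and rank $r$, then
$|G:Z_{2i}(G)|\le n^{f(i,r)}$.
\end{thmA}

The same method works when only the rank is restricted. Makarenko \cite{M}
proved that in a finite nilpotent group the rank of $G/Z_{2i}(G)$ is bounded
in terms of $i$ and the rank of $\gamma_{i+1}(G)$. For a finite $p$-group with
$V_1(G)$ of rank $r$, the rank of $G/Z_2(G)$ is at most $(13r^2-r)/2$ by
\cite{PS2}. Rank versions of Theorem B of \cite{FM} are due to Jamali and
Zandi for finite $p$-groups (we rely on the account in \cite{CLS}), and to
Capasso, Lancellotti and Shumyatsky \cite{CLS} for a much larger class. The
point of our second theorem is the order of magnitude of the bound.

\begin{thmB}
If $G$ is a finite nilpotent group and $V_i(G)$ has rank $r$, then
$G/Z_{2i}(G)$ has rank at most $(i+1)^3\,r\,f(i,r)$.
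\end{thmB}

Nilpotency is needed here. A direct product of dihedral groups of orders
$2p_1,\dots,2p_k$, for distinct odd primes $p_j$, has trivial center, cyclic
derived subgroup and rank at least $k$.

For $i=1$ our constants are weaker than those of \cite{PS1,PS2}. For larger
$i$, the form of $f$ suggests two questions.
\begin{enumerate}
\item Could the exponent be linear in $r$ for every $i$, as it is for $i\le2$?
\item Under Hall's hypothesis $|\gamma_{i+1}(G)|=n$, the index is bounded
independently of $i$ (see the remark after Theorem \ref{index}). Does this
remain true when we only know that $|V_i(G)|=n$?
\end{enumerate}
A single family of examples rules out both possibilities. We write
$\varphi=(1+\sqrt5)/2$.

\begin{thmC}
For all $i\ge3$ and $r\ge1$ there is a finite $2$-group $G$ such that
$|V_i(G)|\le2^r$ and $G/Z_{2i}(G)$ has an elementary abelian subgroup of rank
at least $\varphi^ir^3/(13i)$.
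\end{thmC}

Consequently, if $\mu(i,n)$ is the largest value of $|G:Z_{2i}(G)|$ subject to
$|V_i(G)|\le n$, then
$$\frac{\varphi^i}{104\,i}\,(\log_2n)^3\ \le\ \log_2\mu(i,n)\ \le\
8^{i+5}(\log_2n)^3\qquad(i\ge3,\ n\ge2).$$
Thus $\log\mu(i,n)$ has order $2^{\Theta(i)}(\log n)^3$, uniformly in both
variables, and already $\mu(i,2)$ is doubly exponential in $i$. We have not
determined the best base of the exponential, which lies between $\varphi$ and
$8$.

The upper bounds come from a statement on graded Lie algebras, Proposition
\ref{key}. Roughly speaking, if the component of degree $i+1$ has dimension
$d$, then the last $i/2$ entries of a longer commutator can be taken from a
list whose length is linear in $d$. Using this twice produces the factor $r^2$.

\section{The results}

Commutators are left-normed, and $[X,\,_jG]$ stands for $[X,G,\dots,G]$ with
$j$ copies of $G$. We use freely the inclusion
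$[\gamma_a(G),Z_b(G)]\le Z_{b-a}(G)$, where $Z_j(G)=1$ for $j\le0$. Besides
the finiteness theorem of \cite{FM}, we need two known results. The first is
due to Schenkman \cite{S}. For the second see \cite[p.~363]{LS}; it is quoted
in this form in \cite{PS2}.

\begin{theorem}\label{schenkman}
In a finite group with trivial center, the last term of the lower central
series contains its own centralizer.
\end{theorem}

\begin{theorem}\label{aut}
A $p$-group of automorphisms of a finite $p$-group of rank $r$ has rank at
most $(7r^2-r)/2$.
\end{theorem}

Let $L=\bigoplus_{k\ge1}L_k$ be a graded Lie algebra over a field. For subsets
$X,Y$ of $L$, we denote by $[X,Y]$ the linear span of the corresponding
brackets. The tensor algebra of $L_1$ acts on $L$ by
$x\,t_1\cdots t_h=[x,t_1,\dots,t_h]$. If $U$ is a subspace of $L_1$, a
\emph{$U$-operator of degree $h$} is a linear combination of words
$t_1\cdots t_h$ with all $t_\nu\in U$, and a \emph{$U$-monomial of degree $a$}
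is an element $[t_1,\dots,t_a]$ with all $t_\nu\in U$. For a set $W$ of
operators, $XW$ is the span of the elements $xw$ with $x\in X$ and $w\in W$.

\begin{lemma}\label{cut}
Let $c$ be a $U$-monomial of degree $a$ and let $0\le j\le a$. There are
$\binom aj$ pairs $(p_\nu,q_\nu)$ of $U$-operators, of degrees $j$ and $a-j$
respectively, such that $[x,c]=\sum_\nu xp_\nu q_\nu$ for all $x\in L$.
\end{lemma}

\begin{proof}
We use induction on $a$, the case $a=1$ being clear. If $c=[c',t]$ then
$[x,c]=[x,c',t]-[x,t,c']$. So $c$ acts as a $U$-operator of degree $a$, which
settles the cases $j=0$ and $j=a$. Otherwise the two terms contribute
$\binom{a-1}{j}$ and $\binom{a-1}{j-1}$ pairs.
\end{proof}

The next lemma is proved by perturbing a linear map of maximal rank, an idea
familiar from the study of spaces of matrices of bounded rank \cite{F}.

\begin{lemma}\label{generic}
Suppose that $\dim L_{i+1}\le d$, and let $a,b\ge1$ satisfy
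$b\le i+1\le a+b$. Let $\mathcal C$ be the set of $U$-monomials of degree $a$.
Then every subset $S$ of $L_b$ has a subset $S_0$ such that
$$[S,\mathcal C]=[S_0,\mathcal C]\qquad\text{and}\qquad
|S_0|\le d\binom{a}{i+1-b}.$$
\end{lemma}

\begin{proof}
The equality of two spans can be tested after extending scalars, so we may
assume that the field is infinite. Put $j=i+1-b$. For $c\in\mathcal C$, Lemma
\ref{cut} gives $[S,c]\subseteq\sum_\nu L_{i+1}q_\nu$, and hence
$\dim[S,c]\le d\binom aj$. Choose $c_0=[t_1,\dots,t_a]\in\mathcal C$ for which
this dimension is largest, and choose $S_0\subseteq S$ so that the elements
$[z,c_0]$ with $z\in S_0$ form a basis of $[S,c_0]$.

Given $c_1=[t_1',\dots,t_a']\in\mathcal C$ and a scalar $\lambda$, set
$$c_\lambda=[(1-\lambda)t_1+\lambda t_1',\dots,(1-\lambda)t_a+\lambda t_a']
\in\mathcal C.$$
The vectors $[z,c_\lambda]$ with $z\in S_0$ are polynomial functions of
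$\lambda$ and are independent for $\lambda=0$. So they are independent for all
but finitely many $\lambda$, and for these values they span $[S,c_\lambda]$,
by the choice of $c_0$. Thus for each $z\in S$ the polynomial function
$\lambda\mapsto[z,c_\lambda]$ has infinitely many zeros modulo
$[S_0,\mathcal C]$. It therefore vanishes identically modulo this subspace,
and $[z,c_1]\in[S_0,\mathcal C]$.
\end{proof}

Everything else will be derived from the following proposition. In it and in
its corollary we assume that
\begin{equation}\label{split}
L=T\oplus N,\qquad L_{k+1}=[L_k,T_1]\ \text{ for all }k\ge1,\qquad
\dim L_{i+1}\le d,
\end{equation}
where $T$ is a graded subalgebra and $N$ is a graded ideal. Note that $T_a$ is
then spanned by the $T_1$-monomials of degree $a$.

\begin{proposition}\label{key}
Assume \eqref{split}, and let $h,m$ be integers with $1\le h\le(i+2)/2$ and
$m\ge i+2$. There is a set $W$ of at most $2d\binom{m+2}{i+2-h}$
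$T_1$-operators of degree $h$ such that $L_k=L_{k-h}W$ whenever
$i+2\le k\le m$.
\end{proposition}

\begin{proof}
For each $k$ with $i+2\le k\le m$ we put two kinds of operators in $W$.

First let $h\le a\le i+1$. By Lemma \ref{generic} with $U=L_1$, the space
$[L_{k-a},T_a]$ is a sum of at most $d\binom{k-a}{i+1-a}$ subspaces
$[L_{k-a},c]$, where $c$ is a $T_1$-monomial of degree $a$. For each of these
$c$, we put in $W$ the $\binom ah$ operators $q_\nu$ given by Lemma \ref{cut}
with $j=a-h$. This ensures that
\begin{equation}\label{first}
[L_{k-a},T_a]\subseteq L_{k-h}W\qquad(h\le a\le i+1).
\end{equation}

Next let $h+1\le b\le i+1$. The space $L_b$ is spanned by the set $S$ of all
$[e,t_2,\dots,t_b]$ with $e\in L_1$ and $t_\nu\in T_1$. By Lemma \ref{generic}
with $U=T_1$, we have $[L_b,T_{k-b}]=[S_0,T_{k-b}]$ for some $S_0\subseteq S$
with $|S_0|\le d\binom{k-b}{i+1-b}$. For each element of $S_0$, we put in $W$
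the word formed by its last $h$ entries. Then
\begin{equation}\label{second}
[L_b,T_{k-b}]=[L_{b-h}W,T_{k-b}]\qquad(h+1\le b\le i+1).
\end{equation}
The total number of operators is at most
$$2d\sum_{k=i+2}^m\ \sum_{a=h}^{i+1}\binom{k-a}{k-i-1}\binom ah
=2d\sum_{k=i+2}^m\binom{k+1}{i+1-h}\le2d\binom{m+2}{i+2-h}.$$

We now prove that $L_k=L_{k-h}W$ by induction on $k$. So assume that
$L_b=L_{b-h}W$ for $i+2\le b<k$. Projecting onto $T$, we also have
$T_b=T_{b-h}W$ for these $b$. Write $R=L_{k-h}W$ and $E_a=[L_{k-a},T_a]$ for
$1\le a<k$. Since $L_k=E_1$, it is enough to see that every $E_a$ lies in $R$.
We use the Leibniz rule
\begin{equation}\label{leibniz}
[x,c]\,t_1\cdots t_h=\sum_{J\subseteq\{1,\dots,h\}}[x\,t_{J'},c\,t_J],
\end{equation}
where $J'$ is the complement of $J$, and $t_J$ is the product of the $t_\nu$
with $\nu\in J$ in their natural order.

For $a\ge h$ we argue by increasing induction on $a$. By \eqref{first} we may
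assume that $a\ge i+2$. Then $E_a$ is spanned by the elements $[x,cw]$ with
$x\in L_{k-a}$, $c\in T_{a-h}$ and $w\in W$, and \eqref{leibniz} gives
$$[x,cw]\equiv[x,c]w\pmod{E_{a-h}+\dots+E_{a-1}}.$$
Here $[x,c]w\in R$ and $a-h\ge i+2-h\ge h$. Hence $E_a\subseteq R$.

For $a<h$ we argue by decreasing induction on $a$. Put $b=k-a$, so that
$b\ge i+3-h\ge h+1$. Then $E_a$ is spanned by the elements $[xw,c]$ with
$x\in L_{b-h}$, $c\in T_a$ and $w\in W$. This follows from \eqref{second} if
$b\le i+1$, and from the induction on $k$ otherwise. By \eqref{leibniz},
$$[xw,c]\equiv[x,c]w\pmod{E_{a+1}+\dots+E_{a+h}},$$
and again $E_a\subseteq R$.
\end{proof}

From now on we write $\kappa=84r$ if $i\le2$ and $\kappa=2\cdot8^{i+4}r^2$ if
$i\ge3$. In both cases $\kappa+2r\le f(i,r)$.

\begin{cor}\label{twice}
If \eqref{split} holds with $d=2r$, then $L_{2i+1}=L_{i+1}W$ for a set $W$ of
at most $\kappa$ $T_1$-operators of degree $i$.
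\end{cor}

\begin{proof}
If $i\le2$, take $h=i$ and $m=2i+1$ in Proposition \ref{key}; then
$|W|\le2d\binom72=84r$. If $i\ge3$, let $h_1=\lceil i/2\rceil$ and
$h_2=\lfloor i/2\rfloor$. Two applications of the proposition give
$L_{2i+1}=L_{i+1+h_2}W_1$ and $L_{i+1+h_2}=L_{i+1}W_2$, where
$$|W_1|\,|W_2|\le4d^2\binom{2i+3}{h_2+2}\binom{i+h_2+3}{h_1+2}
\le4d^2\,\frac{(2i+5)!}{(h_1+2)!\,(h_2+2)!\,(i+1)!}.$$
Expanding $(\frac14+\frac14+\frac12)^{2i+5}=1$ shows that the last fraction is
at most $4^{i+4}2^{i+1}=8^{i+3}$. So we can take
$W=\{w_2w_1: w_1\in W_1,\ w_2\in W_2\}$.
\end{proof}

We return to groups. By duality, the corollary provides a short list of
commutators which detect the elements of order $p$ in an upper central factor.
For $i=1$, test elements are chosen one prime at a time in a similar way in
\cite{PS2}. Allowing an arbitrary subgroup $X$ in the next statement will be
essential for Theorem B.

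\begin{proposition}\label{relative}
Let $G$ be a nilpotent group with $V_i(G)$ finite of rank at most $r$. If
$X\le G$ and $Y=[X,\,_iG]$, then
$$|X:X\cap Z_{2i}(G)|\le|Y:Y\cap Z_i(G)|^{\kappa}.$$
\end{proposition}

\begin{proof}
Write $Z_j=Z_j(G)$, $\gamma_j=\gamma_j(G)$ and $Q_j=Z_{j+1}/Z_j$. By
\cite{FM}, $Q_k$ is finite for $k\ge2i$. Commutation makes $\bigoplus_jQ_j$ a
right module for the Lie ring $\Lambda=\bigoplus_a\gamma_a/\gamma_{a+1}$, with
$Q_j\Lambda_a\subseteq Q_{j-a}$. By the definition of the upper central
series, if $j\ge1$ then no nonzero element of $Q_j$ is annihilated by
$\Lambda_1$. Let $X_j$ and $Y_j$ be the images of $X\cap Z_{j+1}$ and
$Y\cap Z_{j+1}$ in $Q_j$. It suffices to prove the inequality of $p$-parts
\begin{equation}\label{layer}
|X_k|_p\le|Y_{k-i}|_p^{\kappa}
\end{equation}
for every $k\ge2i$ and every prime $p$, and then to multiply over $k$ and $p$.

Let $M_0=\{x\in Q_k:px=0\}$ and $M_{j+1}=M_j\Lambda_1$ for $j\ge0$. Since
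$\Lambda_1$ generates $\Lambda$, the sum of the $M_j$ is a submodule.
Factoring out the terms with $j>2i$, we get a module
$M=M_0\oplus\dots\oplus M_{2i}$. Let $T$ be the quotient of $\Lambda$ by the
annihilator of $M$. It is a graded Lie algebra over $\mathbb F_p$, generated
by $T_1$.

The elements of $M_j\subseteq Q_{k-j}$ have representatives in $\gamma_{j+1}$.
As $k-i\ge i$, it follows that $M_i$ is a section of $V_i(G)$, so
$\dim M_i\le r$. Also
$$[\gamma_{j+1},\gamma_{i+1}\cap Z_i]\le Z_{i-j-1}\le Z_{k-j-i-1},$$
so the image of $\gamma_{i+1}\cap Z_i$ in $\Lambda_{i+1}$ annihilates every
$M_j$. Hence $T_{i+1}$ is a quotient of $V_i(G)$, and $\dim T_{i+1}\le r$.

The dual $M^*$ is a $T$-module by the rule $(\lambda t)(x)=-\lambda(xt)$. Put
$N_1=M_{2i}^*$ and $N_{j+1}=N_jT_1$. Then $N_{j+1}\subseteq M_{2i-j}^*$ for
$j\le2i$, and the later terms are zero. Regard the submodule
$N=\bigoplus_jN_j$ as an abelian Lie algebra. The semidirect sum $L=T\oplus N$
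satisfies \eqref{split} with $d=2r$. By Corollary \ref{twice}, projecting onto
$N$, we have $N_{2i+1}=N_{i+1}W$ with $|W|\le\kappa$.

For $w\in W$, let $w^*$ be obtained by reversing all words in $w$. Suppose
that $x\in M_0$ and $xw^*=0$ for every $w\in W$. Then all functionals in
$N_{2i+1}$ vanish at $x$. Since $N_{2i+1}=M_{2i}^*T_1^{2i}$, this means that
$xT_1^{2i}=0$, and so $x=0$.

Now lift each $w^*$ to an integer combination of words in $\Lambda_1$. The
homomorphism $x\mapsto(xw^*)_{w\in W}$ from $Q_k$ to $Q_{k-i}^{|W|}$ has no
element of order $p$ in its kernel, and it maps $X_k$ into $Y_{k-i}^{|W|}$.
This proves \eqref{layer}.
\end{proof}

We can now prove Theorem A.

\begin{theorem}\label{index}
If $V_i(G)$ has finite order $n$ and rank $r$, then
$|G:Z_{2i}(G)|\le n^{f(i,r)}$.
\end{theorem}

\begin{proof}
If $n=1$ then $G=Z_{2i}(G)$, so assume that $r\ge1$. By \cite{FM},
$G/Z_{2i}(G)$ is finite. Hence the upper central series stops at some
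$Z=Z_c(G)$, and $\bar G=G/Z$ is a finite group with trivial center. Choose
$l\ge\max\{c,i+1\}$ so large that the image $\bar K$ of $K=\gamma_l(G)$ is the
last term of the lower central series of $\bar G$. Then $[K,Z]=1$ and $\bar K$
is a section of $V_i(G)$. By Theorem \ref{schenkman},
\begin{equation}\label{hyper}
|G:Z|\le|\bar K|\,|\operatorname{Aut}\bar K|\le n^{r+1}.
\end{equation}

Let $H$ be minimal subject to $Z\le H$ and $G=KH$. Then $\bar H\cap\bar K$
lies in the Frattini subgroup of $\bar H$, and
$\bar H/(\bar H\cap\bar K)$ is nilpotent. So $\bar H$ is nilpotent, and hence
so is $H$. Since $K$ centralizes $Z$, we have $Z\cap Z_j(H)=Z_j(G)$ for all
$j$. In particular $Z_i(G)\le Z_i(H)$, so $V_i(H)$ is a section of $V_i(G)$.
Proposition \ref{relative}, applied to $H$ with $X=Z$, gives
$|Z:Z_{2i}(G)|\le n^\kappa$. The result follows from \eqref{hyper}, because
$\kappa+r+1\le f(i,r)$.
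\end{proof}

Suppose for a moment that $\gamma_{i+1}(G)$ itself has order $n$, and that
$i\ge\log_2n$. Then $[Z,\,_iG]$ is a normal subgroup of order at most $2^i$
inside $Z$, so it lies in $Z_i(G)$. Thus $Z=Z_{2i}(G)$, and \eqref{hyper}
bounds the index. This is why the bound in Hall's theorem can be taken
independent of $i$.

The following is Theorem B.

\begin{theorem}\label{rank}
If $G$ is a finite nilpotent group and $V_i(G)$ has rank $r$, then
$G/Z_{2i}(G)$ has rank at most $(i+1)^3\,r\,f(i,r)$.
\end{theorem}

\begin{proof}
We may assume that $G$ is a $p$-group. In $\bar G=G/Z_i(G)$, consider the
subgroups $V=\gamma_{i+1}(\bar G)\cong V_i(G)$, $C=C_{\bar G}(V)$ and
$D=Z_i(\bar G)$. Then $D\le C$ and $\bar G/D\cong G/Z_{2i}(G)$. The class of
$C$ is at most $c=i+1$, and the rank of $\bar G/C$ is at most $4r^2$ by
Theorem \ref{aut}.

Put $q=p^c$ and $e=c^2(c+1)/2$. Let $\Omega=\{v\in Z(V):v^{p^e}=1\}$, and
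define $X$ by $X/\Omega=Z_i(\bar G/\Omega)$. Then $D\le X$,
$[X,\,_i\bar G]\le\Omega$ and $|\Omega|\le p^{er}$. Proposition
\ref{relative}, applied to the preimage of $X$ in $G$, yields
\begin{equation}\label{small}
|X:D|\le p^{er\kappa}.
\end{equation}

We claim that $X$ contains every $x\in C$ with $x^q\in D$. Fix
$g_1,\dots,g_i\in\bar G$, and for integers $t\ge0$ let
$P(t)=[x^t,g_1,\dots,g_i]\in V\cap C=Z(V)$. Expanding the commutator, we have
$P(t)=x_1^t\cdots x_{2^i}^t$, where the $x_\nu\in C$ are conjugates of
$x^{\pm1}$ not depending on $t$. By the Hall--Petrescu formula \cite{H2},
there are $a_j\in\gamma_j(C)$ such that
$$P(t)=a_1^{\binom t1}a_2^{\binom t2}\cdots a_c^{\binom tc}
\qquad\text{for all }t\ge0.$$
Taking $t=1,\dots,c$ in turn shows that all $a_j$ lie in the abelian group
$Z(V)$. Now $P(t)=1$ whenever $q$ divides $t$, so the $c$-th difference of $P$
with step $q$ gives $a_c^{q^c}=1$. Thus $P^{q^c}$ has the same form with $c-1$
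in place of $c$. Repeating the argument, we obtain $P(t)^{q^{c(c+1)/2}}=1$ for
all $t$. In particular $[x,g_1,\dots,g_i]\in\Omega$, and the claim follows.

Let $S$ be a subgroup of $C/D$ and write $|S:\Phi(S)|=p^s$. Some fibre of the
$p$-th power map $S\to\Phi(S)$ has at least $p^s$ elements. If $x,y$ lie in
this fibre, then $x^p=y^p$ is central in $H=\langle x,y\rangle$. Hence
$\gamma_j(H)/\gamma_{j+1}(H)$ has exponent dividing $p$ for $j\ge2$. As
$(x^{-1}y)^p\in H'$, we get $(x^{-1}y)^q=1$, and so $x^{-1}y\in X/D$ by the
claim. Fixing $x$ and varying $y$, we deduce from \eqref{small} that
$s\le er\kappa$. Therefore the rank of $\bar G/D$ is at most
$$4r^2+er\kappa\le(i+1)^3\,r\,(2r+\kappa)\le(i+1)^3\,r\,f(i,r).\qedhere$$
\end{proof}

It remains to prove Theorem C. We filter a permutation module of a wreath
product by weighted degree, in the manner of Kaloujnine \cite{K}. The factors
of this filtration are alternately very small and very large, and we truncate
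the module so that $V_i(G)$ falls on a small one.

\begin{theorem}\label{example}
For all $i\ge3$ and $r\ge1$ there is a finite $2$-group $G$ such that
$|V_i(G)|\le2^r$ and $G/Z_{2i}(G)$ has an elementary abelian subgroup of rank
at least $\varphi^ir^3/(13i)$.
\end{theorem}

\begin{proof}
Let $m\ge0$, $E=\mathbb F_2^m$ and $B=(\mathbb Z/4)^r$. The group $P=B\wr E$
consists of the permutations $(x,z)\mapsto(x+e,z+\beta(x))$ of $E\times B$,
where $e\in E$ and $\beta\colon E\to B$ is any function. The augmentation
ideal of $(\mathbb Z/4)[E]$ is generated by $m$ elements $\varepsilon$ with
$\varepsilon^2=-2\varepsilon$, so its $(m+2)$-th power is zero. Hence $P$ has
class at most $m+2$.

Let $P$ act by composition on the space $R$ of all functions
$E\times B\to\mathbb F_2$. For $0\le a\le3$, the parity of $\binom za$ depends
only on $z$ modulo $4$. The functions
$$x_J\binom z\alpha=\prod_{\nu\in J}x_\nu\prod_{\nu=1}^r
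\binom{z_\nu}{\alpha_\nu},\qquad
J\subseteq\{1,\dots,m\},\quad\alpha\in\{0,1,2,3\}^r,$$
form a basis of $R$. Give such a function the weight $|J|+(m+1)|\alpha|$,
where $|\alpha|=\sum\alpha_\nu$; the weight determines both $|J|$ and
$|\alpha|$. Let $R_j$ be the span of the basis elements of weight at most $j$,
and let $c_j=\dim R_j/R_{j-1}$. We claim that:
\begin{enumerate}
\item[(a)] $[R_j,P]\le R_{j-1}$ for all $j$;
\item[(b)] if $j\ge1$ and $g\in R_j\setminus R_{j-1}$, then
$[g,t]\notin R_{j-2}$ for some $t\in P$.
\end{enumerate}
Translations of $x$ clearly act trivially on $R_j/R_{j-1}$. By Vandermonde's
identity, the substitution $z\mapsto z+\beta(x)$ changes $x_J\binom z\alpha$
by a sum of basis elements $x_{J'}\binom z{\alpha'}$ with
$|\alpha'|<|\alpha|$, and these have smaller weight. This proves (a).

For (b), let $g_j$ be the part of $g$ of weight $j$. By (a),
$[g,t]\equiv[g_j,t]$ modulo $R_{j-2}$. If $m+1$ does not divide $j$, then some
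$x_\nu$ occurs in $g_j$. For $t\colon x_\nu\mapsto x_\nu+1$, the function
$[g_j,t]=\partial g_j/\partial x_\nu$ is nonzero of weight $j-1$. If $m+1$
divides $j$, then $g_j=\sum_\alpha\lambda_\alpha\binom z\alpha$, and some
$z_\nu$ occurs in it. Let $t$ add $1$ to $z_\nu$ when $x=(1,\dots,1)$, and fix
all other points. Writing $e_\nu$ for the $\nu$-th unit vector, we find that
$$[g_j,t]=x_1\cdots x_m\sum_{\alpha_\nu\ge1}\lambda_\alpha
\binom z{\alpha-e_\nu}$$
is again nonzero of weight $j-1$. This proves (b).

Assume now that $P$ has class at most $i$, let $u\ge i$, and put
$$M=R_{u+i}/R_{u-i-1},\qquad G=P\ltimes M.$$
By (a), $\gamma_{i+1}(G)=[M,\,_iP]$ lies in the image of $R_u$, and the image
of $R_{u-1}$ lies in $Z_i(G)$. By (a) and (b), $M\cap Z_{2i}(G)$ is exactly
the image of $R_{u+i-1}$. Thus
\begin{equation}\label{sizes}
|V_i(G)|\le2^{c_u}\qquad\text{and}\qquad
MZ_{2i}(G)/Z_{2i}(G)\cong\mathbb F_2^{\,c_{u+i}}.
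\end{equation}

Finally we choose the parameters. The sum $\sum_k\binom{i-2-k}{k}$, taken over
$0\le k\le(i-2)/2$, is the $(i-1)$-th Fibonacci number, which is at least
$\varphi^{i-3}$. It has at most $i/2$ terms, and a term with $k=i-2-k$ is equal
to the term with $k=0$. So there are integers $0\le k<m$ with $m+k=i-2$ and
$\binom mk\ge2\varphi^{i-3}/i$. Take $u=2m+1$. Then $m+2\le i\le u$ and
$u+i=3(m+1)+k$, whence
$$c_u=r,\qquad c_{u+i}=\binom mk\binom{r+2}{3}\ge\frac{\varphi^{i-3}r^3}{3i}
\ge\frac{\varphi^ir^3}{13\,i}.\qedhere$$
\end{proof}

For $i\le2$ we may take $m=0$, so that $P$ is abelian, and $u=i$. Then
\eqref{sizes} holds with $c_u\le r^i$ and $c_{u+i}\ge\binom r{2i}$, and the
latter grows like $c_u^2$. Hence the power of the rank in Theorems A and B is
best possible for every $i\ge1$.

\end{document}
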